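\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}

\title{A short proof that the Pl\"ucker ring is a cluster algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Scott proved that the homogeneous coordinate ring of a Grassmannian is a cluster algebra in which every Pl\"ucker coordinate is a cluster variable or a frozen variable. We derive this from one local lemma. Each height function on a rectangular grid gives a seed, and raising a local minimum either mutates the seed or leaves it unchanged. Adding $2$ to all heights rotates the seed, and both inclusions between the two rings follow from this rotation.
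\end{abstract}

\maketitle

\section{Introduction}

Let $z$ be a $k\times n$ matrix of indeterminates and put $m=n-k$. For a $k$-subset $K$ of $[1,n]=\{1,\dots,n\}$, let $\Delta_K$ be the minor of $z$ on the columns $K$, taken in increasing order. The homogeneous coordinate ring of the Grassmannian $\mathbb G(k,n)$ is the subalgebra $R\subset\C[z]$ generated by the $\Delta_K$. We read column indices modulo $n$, and call the $n$ sets $[q+1,q+k]$ \emph{intervals}.

\begin{theorem}[Scott {\cite[Theorem 3]{Scott}}]\label{main}
Let $2\le k\le n-2$. Then $R$ is a cluster algebra of geometric type. Its frozen variables, which are not inverted, are the $\Delta_K$ with $K$ an interval. Every other $\Delta_K$ is a cluster variable. As initial seed one may take any of the seeds $\Sigma_h$ of Section~\ref{sec:seeds}; these include Scott's initial seed.
\end{theorem}

The proof occupies Sections \ref{sec:seeds} and \ref{sec:proof}. Section~\ref{sec:scott} identifies Scott's seed and recovers the exact wording of \cite{Scott}.

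\subsection*{Previous proofs}
Scott's proof uses Postnikov's alternating strand diagrams. It relies on Postnikov's theorems that these diagrams are connected by local moves and that every $k$-subset occurs in one of them, and it ends with a codimension-two argument. Gekhtman, Shapiro and Vainshtein \cite{GSV} constructed a cluster structure on the open cell by Poisson geometry. Geiss, Leclerc and Schr\"oer \cite{GLSflag} treated partial flag varieties using preprojective algebras.

The simplest proof I know of is that of Fomin, Williams and Zelevinsky \cite[Theorem 6.7.8]{FWZ}, which starts from the \emph{rectangles seed}. A prescribed sequence of mutations turns this seed into its cyclic shift; the verification is their Exercise 6.7.7. An induction then shows that the cluster algebra contains all Pl\"ucker coordinates. The opposite inclusion is a separate argument, based on the starfish lemma. That lemma requires each once-mutated variable to be regular and coprime to the variable it replaces. At the six-valent vertices of the rectangles seed, these new variables are not Pl\"ucker coordinates.

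\subsection*{What is new}
The contribution is the proof, which is simpler in three ways.
\begin{enumerate}
\item The starfish step disappears. A seed and its rotation have no mutable variable in common, so the rotation that gives one inclusion also gives the other. We never compute a cluster variable that is not a Pl\"ucker coordinate. We use no Hartogs-type argument, and we need unique factorization only in polynomial rings.
\item No quiver has to be followed through a long sequence of mutations. One rule describes all the quivers that we need, and its compatibility with mutation is checked on a unit square. The check is given in full, frozen vertices included.
\item The same check shows that Scott's seed is mutation equivalent to the rectangles seed. So we obtain the theorem for Scott's own seed without Postnikov's theorems.
\end{enumerate}

The ingredients have precedents. The minors in Lemma~\ref{labels}, with their recurrence and boundary behaviour, appear in Volkov's proof of Zamolodchikov periodicity \cite{Volkov}. Height functions are a standard tool for this \emph{octahedron recurrence} \cite{Speyer,Henriques}, and it is well known that its steps can be viewed as mutations \cite{DFK}. Step 1 of Section~\ref{sec:proof} is a variant of the induction in \cite{FWZ}. The idea of comparing two disjoint clusters, used in Step 3, is due to Geiss, Leclerc and Schr\"oer \cite[Theorem 1.4]{GLS}. Everything we need from these sources is proved below.

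\subsection*{What we quote}
We use the following general facts.
\begin{itemize}
\item \emph{The Laurent phenomenon} (\cite[Theorem 3.1]{FZ1}, \cite[Proposition 11.2]{FZ2}). In a cluster algebra of geometric type, every cluster variable is a polynomial in the variables of any given seed, divided by a monomial in the mutable variables of that seed.
\item \emph{The first fundamental theorem of invariant theory} \cite{Weyl}: $R=\C[z]^{SL_k}$, where $SL_k$ acts on $z$ by left multiplication.
\item The ring $R$ has transcendence degree $km+1$. The $\Delta_K$ are pairwise non-proportional irreducible polynomials. If $\alpha,\beta,\gamma,\delta$ are distinct, in cyclic order, and outside a $(k-2)$-set $J$, then
\begin{equation}\label{pl}
\Delta_{J\alpha\gamma}\Delta_{J\beta\delta}
=\Delta_{J\alpha\beta}\Delta_{J\gamma\delta}+\Delta_{J\alpha\delta}\Delta_{J\beta\gamma},
\end{equation}
where $J\alpha\gamma$ means $J\cup\{\alpha,\gamma\}$. For other orders the relation holds with suitable signs.
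\end{itemize}

\subsection*{Conventions}
A \emph{seed} is a quiver without loops or $2$-cycles whose vertices are declared mutable or frozen, with a variable $x_v$ at each vertex $v$. Arrows between frozen vertices are discarded. \emph{Mutation} at a mutable vertex $v$ replaces $x_v$ by
\[
\Big(\prod_{u\to v}x_u+\prod_{v\to w}x_w\Big)\Big/x_v
\]
and changes the quiver by the rule
\begin{equation}\label{rule}
\text{add $u\to w$ for each path $u\to v\to w$, reverse the arrows at $v$, cancel $2$-cycles.}
\end{equation}
Our variables will be rational functions of $z$ that are defined and positive at the Vandermonde matrix $z^\circ=(j^{\,i-1})$. All $\Delta_K$ have this property, and mutation preserves it. So mutation is a well-defined involution even before we know that the variables of a seed are algebraically independent. Independence is proved in Step 2 below.

\section{Seeds from height functions}\label{sec:seeds}

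In this section $k\ge2$ and $m\ge1$. Let $G$ be the grid graph on the points $(a,b)\in\Z^2$ with $0\le a\le k$ and $0\le b\le m$; the $a$-direction is horizontal. A point is \emph{interior} if $0<a<k$ and $0<b<m$, and is a \emph{boundary} point otherwise.

For $v=(a,b)$ and an integer $t\equiv a+b \pmod 2$, write $t=2p+a+b$ and put
\[
I(v,t)=[p+1,\;p+a]\ \cup\ [p+a+b+1,\;p+b+k].
\]
Going once around the circle from $p+1$, we meet $a$ elements of this $k$-set, then $b$ non-elements, then $k-a$ elements, then $m-b$ non-elements. So $I(v,t)$ is an interval exactly when $v$ is a boundary point. Note that $I(v,t+2)=I(v,t)+1$. We write $\Delta(v,t)$ for $\Delta_{I(v,t)}$.

\begin{lemma}\label{labels}\leavevmode
\begin{enumerate}
\item[(a)] If $v,v'$ are interior, $|t-t'|<n$ and $I(v,t)=I(v',t')$, then $v=v'$ and $t=t'$.
\item[(b)] If $v$ is interior, with horizontal neighbours $w,w'$ and vertical neighbours $u,u'$, then
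\[
\Delta(v,t)\,\Delta(v,t+2)=\Delta(w,t+1)\,\Delta(w',t+1)+\Delta(u,t+1)\,\Delta(u',t+1),
\]
and these six minors are distinct.
\item[(c)] If $u,v,u'$ are consecutive points on one side of $G$, then
\[
\{I(u,t+1),\,I(u',t+1)\}=\{I(v,t),\,I(v,t+2)\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The set consists of exactly two cyclic runs, and $p'+1$ is the start of one of them. If it is the run starting at $p+1$, then $v'=v$ and $t'\equiv t\pmod{2n}$, so $t'=t$. Otherwise $v'=(k-a,m-b)$ and $p'\equiv p+a+b\pmod n$. This gives $t'\equiv t+n\pmod{2n}$, which is excluded.

(b) Let $(\alpha,\beta,\gamma,\delta)=(p+1,\ p+a+1,\ p+a+b+1,\ p+b+k+1)$, so that $\alpha<\beta<\gamma<\delta<\alpha+n$. Write $I(v,t)=J\alpha\gamma$. Then $I(v,t+2)=J\beta\delta$. At height $t+1$, the points $(a+1,b)$, $(a-1,b)$, $(a,b+1)$, $(a,b-1)$ give the sets $J\alpha\beta$, $J\gamma\delta$, $J\alpha\delta$, $J\beta\gamma$. So the identity is \eqref{pl}.

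(c) On the sides $a=0$, $a=k$, $b=0$, $b=m$ we have $I(v,t)=[q+1,q+k]$, where $2q$ equals $t+b$, $t-b-k$, $t-a$, $t+a+m$ respectively. Increasing $t$ by $1$ and taking one step along the side therefore preserves $q$ in one direction and increases it by $1$ in the other.
\end{proof}

A \emph{height function} is a map $h\colon G\to\Z$ with $h(a,b)\equiv a+b\pmod 2$ whose values at adjacent points differ by $1$. It defines a quiver $Q_h$ on the points of $G$:
\begin{quote}
\emph{Orient horizontal edges uphill and vertical edges downhill. If the sides of a unit square form two directed paths from a corner to the opposite corner, add a diagonal arrow pointing back.}
\end{quote}
The seed $\Sigma_h$ has a mutable vertex for each interior point $v$, with variable $\Delta(v,h(v))$, and a frozen vertex for each interval $K$, with variable $\Delta_K$. Its quiver is obtained from $Q_h$ by gluing each boundary point $v$ to the frozen vertex $I(v,h(v))$, and then cancelling $2$-cycles.

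\begin{lemma}\label{key}
All the seeds $\Sigma_h$ are mutation equivalent.
\end{lemma}

\begin{proof}
Let $v$ be a local minimum of $h$, of height $t$. Let $h'$ be the height function obtained by raising $v$ to height $t+2$.

We first show that $Q_{h'}$ is obtained from $Q_h$ by applying \eqref{rule} at $v$. The grid edges at $v$ are reversed, and only the unit squares containing $v$ are affected. In such a square, let $u$ be the vertical neighbour of $v$, let $w$ be the horizontal neighbour, and let $r$ be the opposite corner. Both $u$ and $w$ have height $t+1$, so the arrows of the square are as follows.
\[
\begin{array}{c|c|c}
 & \text{in } Q_h & \text{in } Q_{h'}\\ \hline
h(r)=t & u\to v\to w,\quad w\to r\to u & w\to v\to u,\quad w\to r\to u,\quad u\to w\\
h(r)=t+2 & u\to v\to w,\quad u\to r\to w,\quad w\to u & w\to v\to u,\quad u\to r\to w
\end{array}
\]
No diagonal arrow meets $v$, so the paths of length two through $v$ are exactly these paths $u\to v\to w$, one for each square. In both rows of the table, the change is the one prescribed by \eqref{rule}.

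Suppose that $v$ is interior. By Lemma~\ref{labels}(b), its four neighbours remain distinct after gluing, and mutation at $v$ replaces $\Delta(v,t)$ by $\Delta(v,t+2)$. So $\Sigma_{h'}$ is the mutation of $\Sigma_h$ at $v$.

Suppose that $v$ is a boundary point. We claim that $\Sigma_{h'}=\Sigma_h$. If $v$ has no interior neighbour, only discarded arrows change. Otherwise $v$ has one interior neighbour $w$ and two neighbours $u,u'$ on its side of $G$. Say that this side is vertical; for a horizontal side, reverse all the arrows that follow. The arrow $v\to w$ is replaced by the three arrows $w\to v$, $u\to w$, $u'\to w$. Put $K=I(v,t)$. By Lemma~\ref{labels}(c), after gluing this replaces $K\to w$ by
\[
w\to K+1,\qquad K+1\to w,\qquad K\to w.
\]
The first two arrows cancel, which proves the claim.

Finally, take any even number $c\ge\max h$, and keep raising a lowest point as long as its height is less than $c$. The process ends at the unique height function with values in $\{c,c+1\}$. The same $c$ can be used for any two height functions, so their seeds are mutation equivalent.
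\end{proof}

\section{Proof of the theorem}\label{sec:proof}

Let $\X_n$ be the set of all variables, mutable or frozen, of all seeds mutation equivalent to $\Sigma_h$. By Lemma~\ref{key} it does not depend on $h$.

Let $\rho$ be the automorphism of $\C(z)$ given by $z_{ij}\mapsto z_{i,j+1}$ for $j<n$ and $z_{in}\mapsto(-1)^{k-1}z_{i1}$. Then $\rho(\Delta_K)=\Delta_{K+1}$, so $\rho$ takes $\Sigma_h$ to $\Sigma_{h+2}$. Field automorphisms commute with mutation. Hence
\[
\rho(\X_n)=\X_n .
\]

\subsection*{Step 1: every $\Delta_K$ lies in $\X_n$}
Fix $k$ and use induction on $n$. If $n=k+1$, every $k$-subset is an interval. Let $n>k+1$ and take $h(a,b)=a+b$, which gives the rectangles seed. The set at $(a,b)$ is then $[1,a]\cup[a+b+1,b+k]$, which does not depend on $n$. For example, when $k=3$ and $n=6$ the sets are
\[
\begin{array}{c|cccc}
b=3&456&156&126&123\\
b=2&345&\mathbf{145}&\mathbf{125}&123\\
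b=1&234&\mathbf{134}&\mathbf{124}&123\\
b=0&123&123&123&123
\end{array}
\]
with the mutable ones in bold. The index $n$ occurs only in the top row $b=m$. So the seed for $(k,n-1)$ is obtained from the seed for $(k,n)$ by freezing row $m-1$ and deleting the frozen vertices that contain $n$.

The deleted vertices are not joined to any vertex that remains mutable, and by \eqref{rule} this stays true under mutations at such vertices. So any sequence of mutations of the smaller seed produces the same variables when performed in the larger one. Thus $\X_{n-1}\subset\X_n$, and by induction $\Delta_K\in\X_n$ whenever $n\notin K$. Every $k$-subset has a rotation that avoids $n$, and $\rho(\X_n)=\X_n$. This completes the induction.

\subsection*{Step 2: the variables of $\Sigma_h$ are algebraically independent}
There are $(k-1)(m-1)+n=km+1$ of them. The field that they generate contains $\X_n$. By Step 1 it contains $R$, which has transcendence degree $km+1$. So they are independent.

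Therefore $\A=\C[\X_n]$ is a cluster algebra of geometric type with initial seed $\Sigma_h$, and $R\subset\A$ by Step 1.

\subsection*{Step 3: $\A\subset R$}
Two interior points are at distance at most $n-4$ in $G$. So any two values of $h$ or $h+2$ at interior points differ by at most $n-2$. By Lemma~\ref{labels}(a), the seeds $\Sigma_h$ and $\Sigma_{h+2}$ have no mutable variable in common.

Let $f\in\X_n$. The Laurent phenomenon for these two seeds gives
\[
f=P/M=P'/M',
\]
where $P,P'\in R$, and $M,M'$ are monomials in two disjoint sets of Pl\"ucker coordinates. Then $M$ and $M'$ are coprime in $\C[z]$, so $M$ divides $P$, and $f$ is a polynomial. It is $SL_k$-invariant because $P$ and $M$ are. Hence $f\in R$.

Thus $\A=R$, and every $\Delta_K$ is a cluster variable or a frozen variable. \qed

\section{Scott's formulation}\label{sec:scott}

It remains to check that Scott's initial seed is one of the $\Sigma_h$, and that the variable called $[K]$ in \cite{Scott} corresponds to $\Delta_K$. Both follow from a consequence of the equality $\A=R$.

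\begin{corollary}\label{square}
Let $\alpha,\beta,\gamma,\delta$ be distinct indices outside a $(k-2)$-set $J$. Suppose that a seed of $\A$ has $x=\Delta_{J\alpha\gamma}$ as a mutable variable, and also contains the four minors on the right of \eqref{pl}. Then mutation at $x$ produces $\Delta_{J\beta\delta}$, and the exchange relation is \eqref{pl}.
\end{corollary}

\begin{proof}
Let $y_1,y_2,\dots$ be the other variables of the seed, starting with those four minors, and let $xx'=B(y)$ be the exchange relation. We also have $x\Delta_{J\beta\delta}=C(y)$, where $C=\pm y_1y_2\pm y_3y_4$. The element $\Delta_{J\beta\delta}=x'C/B$ of $\A$ is a Laurent polynomial in $x'$ and $y$. The two monomials of $B$ have no common variable, so it follows that $B$ divides $C$ in $\C[y]$. Now $C$ is irreducible, and $B=xx'$ is not constant because $x'\in\C[z]$. Hence $B$ is proportional to $C$. This forces $B=y_1y_2+y_3y_4$ and $x'=\pm\Delta_{J\beta\delta}$. Evaluating at $z^\circ$ shows that the sign is $+$.
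\end{proof}

Scott's algebra $\A_{k,n}$ is generated from the following seed \cite[Sections 4 and 5]{Scott}. Its variables are indeterminates $[K]$. The frozen ones are indexed by the intervals. The mutable ones are indexed by the $k$-sets with two cyclic runs whose starting points form a chord of the zigzag
\[
\{m,m+2\},\quad \{m,m+3\},\quad \{m-1,m+3\},\quad \{m-1,m+4\},\quad\dots
\]
Each mutable variable belongs to a quadrilateral cell. This means that it has the form $[J\alpha\gamma]$, with exchange binomial $[J\alpha\beta][J\gamma\delta]+[J\alpha\delta][J\beta\gamma]$.

Let $h$ be the height function with values in $\{2m,2m+1\}$. At an interior point with $a+b=d$ we have $p=m-\lfloor d/2\rfloor$. The two runs therefore start at $m+1-\lfloor d/2\rfloor$ and $m+1+\lceil d/2\rceil$. For $d=2,\dots,n-2$ these are the chords of the zigzag. So $\Sigma_h$ and Scott's seed are indexed by the same $k$-sets.

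By Corollary~\ref{square} they also have the same exchange binomials. Hence corresponding columns of their exchange matrices agree up to sign. The sign is the same for all columns, because the principal parts are skew-symmetric and the interior of $G$ is connected. So the two seeds agree, up to a reversal of all arrows, which has no effect on cluster variables.

Section~\ref{sec:proof} now shows that the assignment $[K]\mapsto\Delta_K$ on the initial seed extends to an isomorphism
\[
\varphi\colon\A_{k,n}\longrightarrow R
\]
of algebras over the polynomial ring in the frozen variables. By Step 1, for every $k$-subset $K$ there is a unique cluster or frozen variable with image $\Delta_K$. Scott names the non-initial variables $[K]$ by following geometric exchanges. Each of these is a mutation that replaces a variable named $[J\alpha\gamma]$ by one named $[J\beta\delta]$, in the presence of the other four sets in \eqref{pl}. By Corollary~\ref{square} and induction on the number of exchanges, $\varphi([K])=\Delta_K$ for every $K$. This is Theorem 3 of \cite{Scott} as stated there.

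\end{document}
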